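\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\indic}[1]{\boldsymbol{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{{\sc Diffusions with a Prescribed Law at an Exponential Time:
    A Proof by One Energy Estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Cox, Hobson and Ob\l\'oj: every
  probability measure $\mu$ on $\R$ with a finite mean is the law, at an
  independent exponential time, of a generalised martingale diffusion
  with an explicit speed measure. The proof rests on Tanaka's formula
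  and one quadratic estimate, which yields both the law and the uniform
  integrability. It needs no approximation of $\mu$, no differential
  equation and no classification of boundary points.
\end{abstract}

\section{Introduction}

Let $\mu$ be a law on $\R$ with mean $x_0$, and let $T$ be an
exponential time with parameter $1$. The problem considered here is to
choose a time-homogeneous martingale diffusion $(X_t)$, independent of
$T$, so that $X_T\sim\mu$. \cite{CHO} showed that one may always take
the generalised diffusion with speed measure
\begin{equation}\label{eq:intro}
  m(\dd x)=\frac{\mu(\dd x)}{u_\mu(x)-|x-x_0|},
  \qquad\text{where } u_\mu(x)=\int_\R|x-y|\,\mu(\dd y),
\end{equation}
absorbed at the ends of the support of $\mu$. Our purpose is to verify
this directly.

Write $X$ as a time change of a Brownian motion $B$, so that
$X_T=B_\tau$ for a stopping time $\tau$. Let $\nu_t$ be the law of
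$B_{t\wedge\tau}$, and let $F_\nu$ denote the distribution function of a
law $\nu$. We show that
\[
  2\int_\R (F_{\nu_t}-F_\mu)^2\,\dd x+\int_\R(u_{\nu_t}-u_\mu)^2\,\dd m
  \;\le\; u_\mu(x_0)\,\Pr(\tau>t).
\]
Both integrals therefore tend to zero as $t\to\infty$. The first
identifies the law of $X_T$, and the second gives uniform integrability.
Section~\ref{sec:gen} fixes the definition of $X$, and
Section~\ref{sec:main} contains the theorem and its proof.

\subsection{Motivation and earlier work}

The question arises when a model for an asset price is fitted to call
prices of one maturity, see \cite{CN}. Its analogue for a deterministic
time was settled, without an explicit formula, by \cite{EHJT} and
\cite{Noble}.

There are three arguments in \cite{CHO}.\footnote{Our references to that
  paper follow the arXiv version of December 2009.} The first applies
the embedding theorem of \cite{BLJ} to an auxiliary recurrent process.
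The second takes the resolvent density from the theory of strings, as
developed in \cite{KW}. The third obtains a suitable $m$ as a maximal
element, by coupling Poisson random measures. The first and third start
from measures of bounded support, pass to a limit, and then quote a
result on minimal embeddings for the uniform integrability. Later,
\cite{Klimmek} gave a concise derivation from Salminen's formula for
representing measures in terms of the eigenfunctions of a diffusion,
with the martingale property supplied by a criterion of \cite{Kotani}.
None of these tools is used below.

We do borrow several ideas. Viewing $\tau$ as stopping at a rate given by
local time is due to \citet[Section~5]{CHO}. So is the relation
$\Pr(B_\tau\in\dd x)=\E[L^x_\tau]\,m(\dd x)$, which they use informally
to explain why $m$ must have the form \eqref{eq:intro}. Our
\eqref{eq:kill} is its finite-horizon version. Following an embedding
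through the potentials $u_\nu$ is familiar from \cite{CW}, and
\citet[Section~2.2]{CK} observed that the expected local time at a single
level decides whether an embedding is minimal. Lemma~\ref{lem:energy} is
the well-known equality of the energy distance with twice Cram\'er's
distance, see \cite{SR}, and testing the equation for a difference
against that difference is the classical energy method for uniqueness.
What we add is the estimate above, which turns the informal explanation
of \eqref{eq:intro} into a proof that the formula works.

\section{Generalised diffusions}\label{sec:gen}

Let $(B_t)$ be a Brownian motion started at $x_0$, relative to a
filtration $(\mathcal F_t)$ satisfying the usual conditions, and let
$(L^x_t)$ be its jointly continuous local times. We use the following
textbook properties, see \citet[Chapter~VI]{RY}.
\begin{itemize}
\item[(L1)] For each $x$, the process $|B_t-x|-L^x_t$ is a martingale.
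\item[(L2)] The map $t\mapsto L^x_t$ starts at $0$, is non-decreasing,
  and grows only on $\{t:B_t=x\}$.
\item[(L3)] Almost surely $L^{x_0}_t>0$ for all $t>0$. For each $x$,
  almost surely $L^x_t\to\infty$ as $t\to\infty$.
\end{itemize}

Let $I$ be an open interval containing $x_0$, possibly unbounded. Let
$m$ be a non-zero measure on $\R$ which is finite on compact subsets of
$I$ and infinite on every neighbourhood of each finite endpoint of $I$.
The \emph{generalised diffusion} with speed measure $m$ is
\[
  X_t=B_{A_t},\qquad\text{where } A_t=\inf\{s:\Phi_s>t\},\quad
  \Phi_s=\int_\R L^x_s\,m(\dd x).
\]
As usual $0\cdot\infty=0$ in integrals. Each $A_t$ is a stopping time,
and $X$ is adapted to $(\mathcal F_{A_t})$.

Put $H=\inf\{s:B_s\notin I\}$. Up to any time $s<H$ the path of $B$
stays in a compact subset of $I$, so $\Phi$ is finite and continuous on
$[0,H)$. By (L2) and Tonelli's theorem, for Borel $\Gamma\subset I$,
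\begin{equation}\label{eq:occ}
  \int_{[0,r)}\indic{B_s\in\Gamma}\,\dd\Phi_s=\int_\Gamma L^x_r\,m(\dd x),
  \qquad r\le H.
\end{equation}
We also have, almost surely,
\begin{equation}\label{eq:finite}
  A_t\le H\quad\text{and}\quad A_t<\infty\qquad\text{for all } t\geq 0.
\end{equation}
Indeed, if $I=\R$ then $H=\infty$, and $\Phi_s\to\infty$ by (L3),
Fubini's theorem and monotone convergence. Otherwise $H<\infty$, and
(L3) and the strong Markov property give $L^{B_H}_s>0$ for all $s>H$. By
continuity $x\mapsto L^x_s$ is then bounded away from zero near $B_H$, so
$\Phi_s=\infty$. This proves \eqref{eq:finite}. In particular $X$ is
absorbed if it reaches an endpoint of $I$.

\section{Main result and energy proof}\label{sec:main}

The following is Theorem~3.1 of \cite{CHO}. We write $\ell_-$ and
$\ell_+$ for the infimum and supremum of the support of $\mu$.

\begin{theorem}\label{thm:main}
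  Let $\mu$ be a probability measure on $\R$ with finite first moment
  and mean $x_0$. Let $m$ be given on $I=(\ell_-,\ell_+)$ by
  \begin{equation}\label{eq:m}
    m(\dd x)=\frac{\mu(\dd x)}{U(x)},\qquad U(x)=u_\mu(x)-|x-x_0|,
  \end{equation}
  with $m([y,x_0])=\infty$ for real $y\le\ell_-$ and $m([x_0,x])=\infty$
  for real $x\ge\ell_+$. Let $X$ be the generalised diffusion with speed
  measure $m$, and let $T$ be an exponential variable with parameter $1$
  which is $\mathcal F_0$-measurable, and so independent of $B$. Then
  $X_T\sim\mu$, and $(X_{t\wedge T})$ is a uniformly integrable
  martingale.
\end{theorem}

\begin{proof}
  If $\mu=\delta_{x_0}$ then $m(\{x_0\})=\infty$, and $X\equiv x_0$ by
  (L3). So we assume that $x_0\in I$. The function $U$ is continuous,
  and Jensen's inequality and the triangle inequality give
  $0\le U\le u_\mu(x_0)$. Jensen's inequality is strict exactly when
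  $\mu$ has mass strictly on both sides of $x$, so $\{U>0\}=I$. Hence
  $m$ is of the type considered in Section~\ref{sec:gen}.

  Let $\tau=A_T$, so that $X_T=B_\tau$. It is a stopping time because $T$
  is $\mathcal F_0$-measurable, and by \eqref{eq:finite} it is finite
  and at most $H$. Let $\nu_t$ be the law of $B_{t\wedge\tau}$ and put
  \[
    w_t=u_{\nu_t}-u_\mu .
  \]
  This function is bounded, by the triangle inequality. Stopping the
  martingale in (L1) at the bounded time $t\wedge\tau$ gives
  \begin{equation}\label{eq:tanaka}
    \E[L^x_{t\wedge\tau}]=u_{\nu_t}(x)-|x-x_0|=U(x)+w_t(x).
  \end{equation}
  Thus $w_t$ is non-decreasing in $t$, and $w_t\ge-u_\mu(x_0)$. Moreover
  $w_t=0$ outside $I$, since $U$ and $L^x_{t\wedge\tau}$ both vanish
  there.

  \smallskip\noindent\emph{Step 1: where $B$ stops.}
  On $[0,H)$ the function $\Phi$ is continuous and
  $\Pr(\tau>s\mid B)=\Pr(T>\Phi_s\mid B)=e^{-\Phi_s}$. Hence, on this
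  interval,
  \[
    \Pr(\tau\in\dd s\mid B)=e^{-\Phi_s}\,\dd\Phi_s
    =\Pr(\tau>s\mid B)\,\dd\Phi_s .
  \]
  If $\Gamma\subset I$ is Borel then $B_\tau\in\Gamma$ forces $\tau<H$.
  So, by Tonelli's theorem and \eqref{eq:occ},
  \begin{equation}\label{eq:kill}
    \Pr(B_\tau\in\Gamma,\ \tau\le t)
    =\E\int_{[0,t\wedge\tau)}\indic{B_s\in\Gamma}\,\dd\Phi_s
    =\int_\Gamma\E[L^x_{t\wedge\tau}]\,m(\dd x).
  \end{equation}
  By \eqref{eq:tanaka} and \eqref{eq:m} the right-hand side equals
  $\mu(\Gamma)+\int_\Gamma w_t\,\dd m$. Adding the paths which have not
  yet stopped, we obtain an identity between finite signed measures:
  \begin{equation}\label{eq:balance}
    (\nu_t-\mu)(\dd x)=w_t(x)\,m(\dd x)+\Pr(B_t\in\dd x,\ \tau>t)
    \qquad\text{on } I.
  \end{equation}

  \smallskip\noindent\emph{Step 2: the estimate.}
  Integrate $w_t$ against \eqref{eq:balance}. As $w_t$ vanishes outside
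  $I$, the result is
  \[
    \int_\R w_t\,\dd(\nu_t-\mu)=\int_\R w_t^2\,\dd m+\E[w_t(B_t);\tau>t].
  \]
  The left-hand side is never positive, by the following identity, which
  we check after the present proof.

  \begin{lemma}\label{lem:energy}
    For probability measures $\nu,\mu$ on $\R$ with finite first moments,
    \[
      \int_\R(u_\nu-u_\mu)\,\dd(\nu-\mu)=-2\int_\R(F_\nu-F_\mu)^2\,\dd x .
    \]
  \end{lemma}

  \noindent Since $w_t\ge-u_\mu(x_0)$, we arrive at
  \begin{equation}\label{eq:energy}
    2\int_\R(F_{\nu_t}-F_\mu)^2\,\dd x+\int_\R w_t^2\,\dd m
    \;\le\; u_\mu(x_0)\,\Pr(\tau>t).
  \end{equation}

  \smallskip\noindent\emph{Step 3: letting $t\to\infty$.}
  Because $\tau$ is finite, the right-hand side of \eqref{eq:energy}
  tends to zero, and $F_{\nu_t}(x)\to\Pr(B_\tau\le x)$ for every $x$.
  Fatou's lemma, applied to the first integral, gives
  $\Pr(B_\tau\le x)=F_\mu(x)$ for almost every $x$. Therefore
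  $X_T=B_\tau\sim\mu$.

  Applied to the second integral, it gives $\lim_t w_t=0$ $m$-almost
  everywhere. As $m\neq0$, there is a point $a\in\R$ with $w_t(a)\to0$,
  that is,
  \[
    \E|B_{t\wedge\tau}-a|\longrightarrow u_\mu(a)=\E|B_\tau-a| .
  \]
  By Scheff\'e's lemma, the almost sure convergence of the martingale
  $(B_{t\wedge\tau})$ to $B_\tau$ also holds in $L^1$. Optional sampling
  at $A_t$ now yields
  \[
    X_{t\wedge T}=B_{A_t\wedge\tau}=\E[B_\tau\mid\mathcal F_{A_t}],
  \]
  which is a uniformly integrable martingale.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
  We have $|x-y|=\int_\R(\indic{x\le z<y}+\indic{y\le z<x})\,\dd z$. So
  for $\alpha,\beta\in\{\nu,\mu\}$, Tonelli's theorem gives
  \[
    \int_\R u_\alpha\,\dd\beta
    =\int_\R(F_\alpha+F_\beta-2F_\alpha F_\beta)\,\dd z ,
  \]
  and the left-hand side is finite. Add the identities for $(\nu,\nu)$
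  and $(\mu,\mu)$, and subtract those for $(\nu,\mu)$ and $(\mu,\nu)$.
\end{proof}

\begin{remark}
  We never had to decide whether $X$ reaches $\ell_\pm$, or to compute
  the mass it leaves there. The test function $w_t$ vanishes at a finite
  endpoint, so \eqref{eq:balance} is needed only on $I$, while the first
  integral in \eqref{eq:energy} controls the whole law, including atoms
  at the endpoints. Unbounded support needs no separate treatment
  either, since (L1) is used only at bounded stopping times.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Bertoin and Le~Jan(1992)]{BLJ}
Bertoin, J., Le~Jan, Y., 1992. Representation of measures by balayage
from a regular recurrent point. Ann. Probab. 20, 538--548.

\bibitem[Carr and Nadtochiy(2017)]{CN}
Carr, P., Nadtochiy, S., 2017. Local variance gamma and explicit
calibration to option prices. Math. Finance 27. arXiv:1308.2326.

\bibitem[Chacon and Walsh(1976)]{CW}
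Chacon, R.~V., Walsh, J.~B., 1976. One-dimensional potential embedding.
In: S\'eminaire de Probabilit\'es X. Lecture Notes in Math. 511,
Springer, pp. 19--23.

\bibitem[Cox et~al.(2011)]{CHO}
Cox, A.~M.~G., Hobson, D., Ob\l\'oj, J., 2011. Time-homogeneous
diffusions with a given marginal at a random time. ESAIM Probab. Stat.
15, S11--S24. arXiv:0912.1719.

\bibitem[Cox and Klimmek(2013)]{CK}
Cox, A.~M.~G., Klimmek, M., 2013. From minimal embeddings to minimal
diffusions. arXiv:1306.2873.

\bibitem[Ekstr\"om et~al.(2013)]{EHJT}
Ekstr\"om, E., Hobson, D., Janson, S., Tysk, J., 2013. Can
time-homogeneous diffusions produce any distribution? Probab. Theory
Related Fields 155, 493--520. arXiv:1103.4371.

\bibitem[Klimmek(2012)]{Klimmek}
Klimmek, M., 2012. The Wronskian parametrises the class of diffusions
with a given distribution at a random time. Electron. Commun. Probab. 17,
no.~50, 1--8. arXiv:1206.0482.

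\bibitem[Kotani(2006)]{Kotani}
Kotani, S., 2006. On a condition that one-dimensional diffusion processes
are martingales. In: S\'eminaire de Probabilit\'es XXXIX. Lecture Notes
in Math. 1874, Springer, pp. 149--156.

\bibitem[Kotani and Watanabe(1982)]{KW}
Kotani, S., Watanabe, S., 1982. Krein's spectral theory of strings and
generalized diffusion processes. In: Functional Analysis in Markov
Processes. Lecture Notes in Math. 923, Springer, pp. 235--259.

\bibitem[Noble(2011)]{Noble}
Noble, J.~M., 2011. Time homogeneous diffusions with a given marginal at
a deterministic time. arXiv:1105.5694.

\bibitem[Revuz and Yor(1999)]{RY}
Revuz, D., Yor, M., 1999. Continuous Martingales and Brownian Motion, 3rd
edition. Springer, Berlin.

\bibitem[Sz\'ekely and Rizzo(2013)]{SR}
Sz\'ekely, G.~J., Rizzo, M.~L., 2013. Energy statistics: a class of
statistics based on distances. J. Statist. Plann. Inference 143,
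1249--1272.

\end{thebibliography}

\end{document}
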